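\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{leme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\begin{center}
{\Large Hochschild homology of supergroup representations\\[3pt] via geometric induction and restriction}
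\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

In 2011, Sergeev and Veselov (\cite{SV}) identified the Grothendieck ring of a basic classical Lie superalgebra with a ring of functions on a maximal torus, the invariants of the Weyl groupoid. Gruson and Serganova (\cite{GS}) then showed that geometric induction and restriction make an infinite Clifford algebra act on the Grothendieck groups of the supergroups $SOSP(2m+1,2n)$, with the Fock space as a submodule.

These two results concern the degree zero part of a larger invariant. The representations of a supergroup $G$ have extensions, which the Grothendieck group forgets and the Hochschild homology of the derived category takes into account. This homology is the ring
$$\cA(G)=H^\bullet(G,\cO(G)),$$
where $G$ acts on itself by conjugation. The purpose of this paper is to compute it in all degrees, for the general linear, orthosymplectic and exceptional supergroups, and to describe it as a Clifford module.

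\bigskip

Two examples show what to expect. If $G$ is a connected reductive group, with maximal torus $T$ and Weyl group $W$, then $\cA(G)=\cO(T)^W$ sits in degree zero. If $G=GL(1|1)$, then $\cA^0(G)$ consists of the Laurent polynomials $f(x,y)$ which are constant on the diagonal, and $\cA^i(G)$ has dimension one for every $i>0$. The classes of positive degree multiply like the polynomial differential forms on a line.

In general there is one such line for every pair of opposite isotropic roots. A set $S=-S$ of mutually orthogonal isotropic roots cuts out a subtorus $T_S\subset T$, and the corresponding coroots span a subspace $\fa_S$ of the Lie algebra of $T_S$. Our main result (Theorem \ref{main}) is an isomorphism of graded rings
\begin{equation}\label{intro}
\cA(G)\simeq\Big\{(F_S)\in\prod_S\Omega^\bullet(\fa_S)\otimes\cO(T_S)^{\fa_S}\ \Big|\ F_S|_{T_{S'}}=F_{S'}|_{\fa_S}\ \text{ if } S\subset S'\Big\}^W,
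\end{equation}
where linear functions on $\fa_S$ have degree $2$ and their differentials have degree $1$. In degree zero the right-hand side is the ring of Sergeev and Veselov. The same proof computes $H^\bullet(\fg,\fg_0;S^\bullet(\fg^*))$, hence also the space $H^\bullet(\fg,\fg_0;U(\fg))$ (Theorem \ref{lie}). This extends to all degrees the super version of Chevalley's restriction theorem (\cite{Kac}, \cite{Se}, \cite{Go}).

The argument is uniform. We lift geometric induction from characters to $\cA(G)$, and show that every class is a sum of classes induced from Levi subgroups whose roots are all isotropic. Applied to the class $1$, this gives the injectivity of restriction, as in Artin's induction theorem.

\bigskip

In the last section we return to the series $SOSP(2m+1,2n)$. The functors of \cite{GS} satisfy the Clifford relations on the whole Hochschild homology, and we obtain an isomorphism of Clifford modules (Theorem \ref{fock})
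$$\bigoplus_{m,n}\cA(SOSP(2m+1,2n))\simeq\mathbf F\otimes\bigoplus_{k\geq0}\C[c_1,\dots,c_k]\otimes\Lambda(dc_1,\dots,dc_k).$$
Here $\mathbf F$ is the Fock space of semi-infinite forms, $\deg c_i=4i$ and $\deg dc_i=4i-1$. Thus the $k$-th space of vacuum vectors is the cohomology of the free loop space of $BSp(2k)$. The Fock space of \cite{GS} is the summand $k=0$.

\bigskip

Several ideas below come from earlier work. The ring $H^\bullet(G,\C)$ was studied by Boe, Kujawa and Nakano \cite{BKN}. Our largest Levi subgroups are modelled on their detecting subalgebras, and parabolic subgroups built on those appear in \cite{GGNW}; see also the survey \cite{GN}. In degree zero, the components of (\ref{intro}) are the maps induced by the Duflo--Serganova functors \cite{DS}, whose kernels were described by Hoyt and Reif \cite{HR} in terms of Euler characteristics. The vanishing argument of Section \ref{secmackey} is an instance of localization for odd vector fields, as in \cite{SVa}. As far as we know, the higher cohomology of the conjugation action had not been determined before.

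We do not treat the strange series $P(n)$ and $Q(n)$, nor the Hochschild cohomology of the category of $G$-modules, which is a different invariant.

\section{Setting and notation}

All vector spaces are complex and $\Z/2\Z$-graded. For an affine algebraic supergroup $H$, we put $\cA(H):=H^\bullet(H,\cO(H))$, the rational cohomology of the conjugation action. A homomorphism $H'\to H$ induces a homomorphism of graded rings $\cA(H)\to\cA(H')$, and inner automorphisms act trivially.

From now on $G$ is $GL(m|n)$, or $SOSP(M,2n)$, or the supergroup with simply connected even part whose Lie superalgebra is $D(2,1;a)$, $G(3)$ or $F(4)$. Let $\fg$ be its Lie superalgebra, $T\subset G_0$ a maximal torus with Lie algebra $\ft$ and character lattice $X$, $W$ the Weyl group of $G_0$, and $\Delta$ the set of roots. We fix a non-degenerate even invariant form on $\fg$. For $\alpha\in\Delta$, let $h_\alpha\in\ft$ be the dual vector and $D_\alpha$ the derivation of $\cO(T)$ given by $D_\alpha e^\nu=(\nu,\alpha)e^\nu$. Recall that isotropic roots are odd, and that the double of a non-isotropic odd root is an even root.

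An {\it isotropic set} is a subset $S=\{\pm\alpha_1,\dots,\pm\alpha_k\}$ of $\Delta$, with $2k$ elements, such that $(\alpha_i,\alpha_j)=0$ for all $i,j$. We put $\rk S=k$, and allow $k=0$.

\begin{leme}\label{roots}
The roots $\alpha_1,\dots,\alpha_k$ are part of a basis of $X$, and every root in their linear span belongs to $S$.
\end{leme}
\begin{proof}
In the classical cases the isotropic roots have the form $\pm\varepsilon_p\pm\delta_q$. Two non-proportional ones are orthogonal only if they involve different $\varepsilon$'s and different $\delta$'s. As a root involves at most two basis vectors, both assertions follow. In the exceptional cases $k\leq1$, an isotropic root takes the value $\pm1$ on the coroot of a factor $SL(2)$ of $G_0$, and the only roots proportional to it are itself and its opposite.
\end{proof}

We attach the following objects to $S$:
\begin{itemize}
\item the subtorus $T_S\subset T$ with character lattice $X/\Z S$, and its Lie algebra $\ft_S$;
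\item the subspace $\fa_S\subset\ft_S$ with basis $h_{\alpha_1},\dots,h_{\alpha_k}$, and the dual coordinates $u_1,\dots,u_k$;
\item the lattice $X_S:=S^\perp/\Z S$, where $S^\perp\subset X$ is the orthogonal of $S$, so that $\C[X_S]=\cO(T_S)^{\fa_S}$;
\item the set of roots $\Delta_S:=(\Delta\cap S^\perp)\setminus S$ and the stabilizer $W_S$ of $S$ in $W$;
\item the algebra $\Omega_S:=\C[u_1,\dots,u_k]\otimes\Lambda(du_1,\dots,du_k)$ of differential forms on $\fa_S$, with $\deg u_i=2$ and $\deg du_i=1$.
\end{itemize}
An element $w\in W$ carries the objects attached to $S$ to those attached to $wS$. If $S\subset S'$, then $\fa_S\subset\fa_{S'}$ and $T_{S'}\subset T_S$.

\begin{defi}
Let $\cR(G)$ be the graded ring of families $F_S\in\Omega_S\otimes\C[X_S]$, indexed by the isotropic sets, such that $F_{wS}=wF_S$ for all $w\in W$, and
\begin{equation}\label{compat}
F_S|_{T_{S'}}=F_{S'}|_{\fa_S}\quad\text{in }\ \Omega_S\otimes\cO(T_{S'})\quad\text{whenever }S\subset S'.
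\end{equation}
\end{defi}

\section{Isotropic Levi subgroups}\label{seclevi}

Fix an isotropic set $S$. Let $L=L_S\subset G$ be the subgroup with even part $T$ and Lie superalgebra $\fl=\ft\oplus\fl_1$, where $\fl_1=\bigoplus_{\alpha\in S}\fg_\alpha$. Choose $e_i\in\fg_{\alpha_i}$ and $f_i\in\fg_{-\alpha_i}$ with $[e_i,f_i]=h_{\alpha_i}$. By Lemma \ref{roots}, all other brackets between these vectors vanish. The torus $T_S$ is central in $L$.

For an $L$-module $N$, the cohomology $H^\bullet(L,N)=H^\bullet(\fl,\ft;N)$ is computed by the relative Chevalley--Eilenberg complex $C^\bullet(N)$. Regarding $\fl_1$ as an ordinary vector space, a cochain of degree $p$ is a $T$-equivariant polynomial map $c:\fl_1\to N$, homogeneous of degree $p$, and the differential is $(Qc)(x)=x\cdot c(x)$.

Write $x=\sum_i(\xi_i^+e_i+\xi_i^-f_i)$. The map $x\mapsto\frac12[x,x]$ from $\fl_1$ onto $\fa_S$ is given by $u_i=\xi_i^+\xi_i^-$. It identifies $H^\bullet(L,\C)$ with $\C[u_1,\dots,u_k]$, and $\Omega_S$ with a subalgebra of $\Omega^\bullet(\fl_1)^T$.

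Let $L'\subset L$ be the normal subgroup defined by $e^{\alpha_1}=\dots=e^{\alpha_k}=1$. It is a central extension of the odd vector group $\fl_1$ by $T_S$. The action of $\fa_S$ on $\cO(L')$ by translations is semisimple and commutes with conjugation by $L$. Its invariants form the algebra $\Lambda(\fl_1^*)\otimes\C[X_S]$, generated by the functions on $L'/T_S$ and the characters of $L'$, and $\fl_1$ acts on this algebra by zero. Restricting to $L'$ and projecting onto the invariants, we obtain a map
$$\varphi_S:\cA(L)\longrightarrow C^\bullet\big(\Lambda(\fl_1^*)\otimes\C[X_S]\big)=\Omega^\bullet(\fl_1)^T\otimes\C[X_S].$$
No choice enters this construction, so it commutes with conjugation by the normalizer of $T$. If $H$ is a subgroup of $G$ containing $L_S$, we also write $\varphi_S$ for the composition with $\cA(H)\to\cA(L_S)$.

\begin{prop}\label{levi}\mbox{}
\begin{enumerate}
\item The map $\varphi_S$ is a ring homomorphism from $\cA(L_S)$ onto $\Omega_S\otimes\C[X_S]$.
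\item If $S'\subset S$ and $a\in\cA(L_S)$, then $\varphi_{S'}(a)|_{T_S}=\varphi_S(a)|_{\fa_{S'}}$.
\item If $a\in\cA(L_S)$ and $\varphi_{S'}(a)=0$ for all isotropic $S'\subset S$, then $a=0$.
\end{enumerate}
\end{prop}
\begin{proof}
A point of $L$ is uniquely written $e^F\,t\,e^E$, with $t\in T$, $E=\sum\theta_i^+e_i$, $F=\sum\theta_i^-f_i$ and odd coordinates $\theta_i^\pm$. In $\Omega^\bullet(\fl_1)$ we have $\theta_i^\pm=d\xi_i^\pm$. Put $z_i=e^{\alpha_i}(t)$ and $y_i=1-z_i^{-1}$. If $A=\kappa e_i$ and $B=\kappa f_i$ with $\kappa$ an odd parameter, then
$$e^A(e^Fte^E)e^{-A}=e^F\,te^{[A,F]}\,e^{E-y_iA},\qquad e^B(e^Fte^E)e^{-B}=e^{F+y_iB}\,te^{[B,E]}\,e^E.$$
Hence $C^\bullet(\cO(L))=(\C[\xi^\pm_i]\otimes\Lambda(\theta^\pm_i))^T\otimes\cO(T)$, with differential
\begin{equation}\label{Q}
Q=\sum_i y_i\Big(\xi_i^-\frac{\partial}{\partial\theta_i^-}-\xi_i^+\frac{\partial}{\partial\theta_i^+}\Big)+\sum_i du_i\,D_{\alpha_i},\qquad du_i=\xi_i^+\theta_i^-+\xi_i^-\theta_i^+.
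\end{equation}
(The overall sign of the second sum depends on conventions and plays no role.)

Decompose $\cO(T)=\bigoplus_\nu e^\nu\C[z_1^{\pm1},\dots,z_k^{\pm1}]$, where $\nu$ runs over representatives of $X/\Z S$. On the summand $\nu$, the derivation $D_{\alpha_i}$ is the scalar $\lambda_i=(\nu,\alpha_i)$. The corresponding subcomplex is a tensor product $C(\lambda_1)\otimes\dots\otimes C(\lambda_k)$. Here $C(\lambda)$ is the free $\C[z^{\pm1},u]$-module on $1$ and $v=\theta^-\theta^+$ in degree $0$, and on $du$ and $\zeta=\xi^+\theta^-$ in degree $1$, with
$$Q(1)=\lambda\,du,\qquad Q(v)=y\,du,\qquad Q(du)=0,\qquad Q(\zeta)=u(y-\lambda v).$$
Let $\Omega=\C[u]\otimes\Lambda(du)$. We read off
$$H^\bullet(C(\lambda))=\C[z^{\pm1}](y-\lambda v)\ \ \text{if }\lambda\neq0,\qquad H^\bullet(C(0))=\C[z^{\pm1}]\oplus\Omega^{>0},$$
where $z$ acts on $\Omega^{>0}$ by $1$.

Let $p_0:H^\bullet(C(\lambda))\to\C[z^{\pm1}]$ be the map which sets $\xi^\pm=\theta^\pm=0$. Let $p_1:H^\bullet(C(\lambda))\to\Omega$ be the map which sets $z=1$ if $\lambda=0$, and is zero if $\lambda\neq0$. On the summand $\nu$, the map $\varphi_{S'}$ is $e^\nu$ times a tensor product whose $i$-th factor is $p_1$ if $\alpha_i\in S'$ and $p_0$ otherwise. The pair $(p_0,p_1)$ is injective, and different summands have independent images, which gives (3). The value of $p_0$ at $z=1$ is the constant term of $p_1$, which gives (2).

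The image of $\varphi_S$ is clearly $\Omega_S\otimes\C[X_S]$. Multiplicativity could only fail for classes in summands $\nu,\nu'$ with $\nu+\nu'\in S^\perp$ and $\nu\notin S^\perp$. In that case $\lambda_i=-\lambda_i'\neq0$ for some $i$. The product is then divisible by $(y_i-\lambda_iv_i)(y_i+\lambda_iv_i)=y_i^2$, so $\varphi_S$ kills it, as required.
\end{proof}

Since inner automorphisms act trivially on $\cA(G)$, we obtain a homomorphism of graded rings
$$\varphi=(\varphi_S)_S:\cA(G)\longrightarrow\cR(G).$$

\section{Geometric induction of cohomology classes}

By Lemma \ref{roots}, there is a cocharacter of $T_S$ on which no root outside $S$ vanishes. We fix one for each $S$. It defines a parabolic subgroup $P=P_S=L_S\ltimes N$, where the Lie superalgebra $\fn$ of $N$ is the sum of the root spaces of positive weight. The even part of $P$ is a Borel subgroup of $G_0$.

\begin{leme}\label{contract}
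Let $P=L\ltimes N$ be the parabolic subgroup of $G$ defined by any cocharacter of $T$. Then the restriction $\cA(P)\to\cA(L)$ is an isomorphism, inverse to the map induced by $P\to L$.
\end{leme}
\begin{proof}
The cocharacter acts by conjugation on the standard complex, with terms $\cO(P)^{\otimes p}\otimes\cO(P)$, and acts trivially on its cohomology. So the cohomology is that of the part of weight zero. All the weights of $\cO(P)$ have the same sign, and its part of weight zero is $\cO(L)$. Hence the part of weight zero of the complex is the standard complex of $L$.
\end{proof}

We identify $\cA(P)$ with $\cA(L)$. Consider the Grothendieck--Springer map
$$\pi:\widetilde G:=G\times^PP=\{(g,xP)\in G\times G/P\mid gxP=xP\}\longrightarrow G.$$
It is a proper $G$-equivariant morphism between smooth supervarieties of the same dimension. Equivariant sheaves on $\widetilde G$ are the same as $P$-equivariant sheaves on $P$. Therefore
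\begin{equation}\label{shapiro}
H^\bullet(G,R\pi_*\cO_{\widetilde G})=\cA(P)=\cA(L),
\end{equation}
and the map $\cO_G\to R\pi_*\cO_{\widetilde G}$ induces the restriction $\cA(G)\to\cA(L)$.

We use Grothendieck duality for superschemes (\cite{BHP}) in the following form. Let $\pi:Y'\to Y$ be a proper morphism of smooth supervarieties of the same dimension. Then $\pi^!\Ber_Y=\Ber_{Y'}$, where $\Ber$ denotes the Berezinian of the cotangent sheaf. The trace $R\pi_*\Ber_{Y'}\to\Ber_Y$ commutes with smooth base change, is additive on the connected components of $Y'$, and is the obvious identification when $\pi$ is an isomorphism.

Left translations identify $\Ber_G$ with $\cO_G\otimes\Ber(\fg^*)$, and the restriction of $\Ber_{\widetilde G}$ to the fibre $P$ with
$$\cO_P\otimes\Ber(\fp^*)\otimes\Ber((\fg/\fp)^*)=\cO_P\otimes\Ber(\fg^*).$$
Both identifications respect conjugation. Thus $\pi^!\cO_G\simeq\cO_{\widetilde G}$ equivariantly, and the trace becomes a $G$-invariant morphism
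$$\tau:R\pi_*\cO_{\widetilde G}\longrightarrow\cO_G.$$
The complex $\RHom_{\cO_G}(R\pi_*\cO_{\widetilde G},\cO_G)=R\Gamma(\widetilde G,\cO)$ has no cohomology in negative degrees. Hence $\tau$ lifts uniquely to the derived category of $G$-equivariant sheaves on $G$.

\begin{defi}
The geometric induction $\Ind_S:\cA(L_S)\to\cA(G)$ is the degree preserving map obtained from $\tau$ by means of (\ref{shapiro}).
\end{defi}

\begin{prop}\label{projection}
If $a\in\cA^0(L_S)$ and $b\in\cA(G)$, then $\Ind_S(a\cdot b|_{L_S})=\Ind_S(a)\cdot b$.
\end{prop}
\begin{proof}
View $a$ as an invariant function on $\widetilde G$. The left-hand side is the image of $b$ under the map induced by
$$\cO_G\longrightarrow R\pi_*\cO_{\widetilde G}\stackrel{a}{\longrightarrow}R\pi_*\cO_{\widetilde G}\stackrel{\tau}{\longrightarrow}\cO_G.$$
This composition is an endomorphism of the $\cO_G$-module $\cO_G$. So it is the multiplication by its value at $1$, which is $\Ind_S(a)$.
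\end{proof}

\section{Restriction of an induced class}\label{secmackey}

Let $T^\reg\subset T$ be the open set where $e^\beta\neq1$ for all $\beta\in\Delta\setminus S$. Let $L_S^\reg\subset L_S$ be the corresponding open subsupervariety, and $T_S^\reg=T_S\cap T^\reg$, which is dense in $T_S$. At a point $(g,P)$ with $g\in L^\reg_S$, the map $\pi$ is \'etale. Its Jacobian, with respect to the above trivializations, is the invariant function
$$\mathbf j_S(g)=\Ber\big(\Ad(g^{-1})-1\,\big|\,\fg/\fp\big).$$
On $T^\reg$ this is $\prod_\beta(e^\beta-1)^{\pm1}$, where $\beta$ runs over the roots of $\fn$ and the exponent is $+1$ for even roots and $-1$ for odd ones.

A $T_S$-weight space of $\fn$ is an $L_S$-module. If some $h_{\alpha_i}$ does not act on it by zero, then $e_i+f_i$ is an odd automorphism of it, so its superdimension is zero. The roots which are not orthogonal to $S$ therefore cancel on $T_S$. Denoting by $\Delta_S^+$ the set of roots of $\fn$ lying in $\Delta_S$, we get
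\begin{equation}\label{jac}
j_S:=\mathbf j_S|_{T_S^\reg}=\prod_{\beta\in\Delta_S^+}(e^\beta-1)^{\pm1}\in\operatorname{Frac}\C[X_S].
\end{equation}

\begin{prop}\label{mackey}
Let $S,S'$ be isotropic sets with $\rk S'\geq\rk S$, and let $a\in\cA(L_S)$. Then
$$\varphi_{S'}(\Ind_Sa)=\sum_{w\in W,\ wS=S'}w\Big(\frac{\varphi_S(a)}{j_S}\Big).$$
\end{prop}
\begin{proof}
In this proof $P=P_S$, whereas $L$, $T^\reg$ and the coordinates $\xi_i^\pm,\theta_i^\pm,u_i$ are those attached to $S'$.

We first extend $\varphi_{S'}$ to $L^\reg$. Choose a total order on the lattice $X/\Z S'$. The series $\sum c_\nu e^\nu$ with well-ordered support form a field containing $\cO(T_{S'}^\reg)$, and the derivations $D_\alpha$, $\alpha\in S'$, act on it term by term. Let $\operatorname{pr}$ be the projection onto the subfield $\C((X_{S'}))$ of series supported in $X_{S'}$. It is linear over this subfield and kills the image of every $D_\alpha$, $\alpha\in S'$.

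Given a cochain in $C^\bullet(\cO(L^\reg))$, set $\xi_i^+=\xi_i^-=\xi_i$ and $\theta_i^+=\theta_i^-=\theta_i$, restrict from $T^\reg$ to $T_{S'}^\reg$, and apply $\operatorname{pr}$. By (\ref{Q}) this operation kills coboundaries, so it defines a map
$$\psi:H^\bullet(L,\cO(L^\reg))\longrightarrow\C[\xi_i]\otimes\Lambda(\theta_i)\otimes\C((X_{S'})).$$
It has three properties.
\begin{enumerate}
\item[(i)] On classes coming from $\cA(L)$, it is $\varphi_{S'}$ followed by the injective map given by $u_i\mapsto\xi_i^2$, $du_i\mapsto2\xi_i\theta_i$.
\item[(ii)] It kills every class annihilated by a power of some $u_i$, since multiplication by $\xi_i^2$ is injective on its target.
\item[(iii)] If $f$ is an invariant function on $L^\reg$ whose restriction $\bar f$ to $T^\reg_{S'}$ lies in $\operatorname{Frac}\C[X_{S'}]$, then $\psi(fb)=\bar f\,\psi(b)$. Indeed, by $T$-invariance $f$ depends on the odd coordinates only through the products $\theta_i^+\theta_i^-$, which are sent to zero.
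\end{enumerate}

The map $U:=G\times^LL^\reg\to G$ is \'etale, because $\Ad(g^{-1})-1$ is invertible on $\fg/\fl$ for $g\in L^\reg$. We have
$$U\times_G\widetilde G=G\times^LY,\qquad Y=\{(g,x)\in L^\reg\times G/P\mid gx=x\}.$$
A point of $T^\reg$ is regular in $G_0$, so its fixed points in the flag variety of $G_0$ are the points $wP$, $w\in W$. Thus $Y$ is a disjoint union of $L$-stable affine superschemes $Y_w$, with underlying reduced varieties $T^\reg\times\{wP\}$. After base change to $U$, the trace $\tau$ becomes a sum of maps of $L$-modules $\tau_w:\cO(Y_w)\to\cO(L^\reg)$. Hence
\begin{equation}\label{sumw}
(\Ind_Sa)|_{L^\reg}=\sum_{w\in W}\tau_w(a|_{Y_w})\quad\text{in }H^\bullet(L,\cO(L^\reg)),
\end{equation}
where $a$ is viewed as an equivariant class on $\widetilde G$.

Suppose that $wS\neq S'$. By the assumption on ranks, $S'$ is not contained in $wS$. As $S'=-S'$, some root of $S'$ is not a root of $wPw^{-1}$; up to exchanging $e_i$ and $f_i$, we may assume that it is the root $\alpha_i$ of $e_i$. The vector field $e_i$ on $G/P$ does not vanish at $wP$. Choose an odd function $\theta$ of weight $-\alpha_i$, on a $T$-stable affine neighbourhood of $wP$, such that $(e_i\theta)(wP)=1$. The other root vectors of $\fl_1$ send $\theta$ to functions of non-zero weight, which vanish at $wP$. A function vanishing at $wP$ is nilpotent on $Y_w$. So in $C^\bullet(\cO(Y_w))$ we have
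$$Q(\xi_i^-\theta)=u_i+\text{a nilpotent cocycle}.$$
It follows that $u_i$ is nilpotent in the ring $H^\bullet(L,\cO(Y_w))$. Since $\tau_w$ induces an $H^\bullet(L,\C)$-linear map, (ii) shows that $\psi$ kills the term $w$ of (\ref{sumw}).

Suppose now that $wS=S'$. Then $L$ fixes $wP$, and $Y_w\to L^\reg$ is \'etale and bijective with a section, hence an isomorphism. So $\tau_w$ is the division by the Jacobian of $\pi$. By $G$-equivariance, the term $w$ of (\ref{sumw}) is the image of $a/\mathbf j_S\in H^\bullet(L_S,\cO(L_S^\reg))$ under conjugation by $w$. By (\ref{jac}), (i) and (iii), $\psi$ sends it to $w(\varphi_S(a)/j_S)$. Applying $\psi$ to (\ref{sumw}) and using (i) once more, we obtain the formula.
\end{proof}

Let $I_S\subset\C[X_S]$ be the ideal of functions which vanish on $T_{S'}$ for every isotropic set $S'$ strictly containing $S$.

\begin{coro}\label{top}
Let $F\in(\Omega_S\otimes I_S)^{W_S}$ be homogeneous. There is $a\in\cA(L_S)$, of the same degree, such that $\varphi_S(\Ind_Sa)=F$, and $\varphi_{S'}(\Ind_Sa)=0$ whenever $\rk S'\geq\rk S$ and $S'$ is not conjugate to $S$.
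\end{coro}
\begin{proof}
If $\beta\in\Delta_S^+$ is isotropic, then $S\cup\{\pm\beta\}$ is an isotropic set, so $F$ is divisible by $e^\beta-1$. By Lemma \ref{roots}, these elements $e^\beta-1$ are pairwise non-associated primes of $\C[X_S]$, so their product divides $F$. If $\beta\in\Delta^+_S$ is odd and non-isotropic, then $2\beta\in\Delta_S^+$, and $e^\beta-1$ divides the factor $e^{2\beta}-1$ of $j_S$. Therefore $Fj_S\in\Omega_S\otimes\C[X_S]$. By Proposition \ref{levi} (1) we can choose $a$ with $\varphi_S(a)=Fj_S/|W_S|$. Now apply Proposition \ref{mackey}.
\end{proof}

\section{The restriction theorems}

\begin{theo}\label{main}
The map $\varphi:H^\bullet(G,\cO(G))\to\cR(G)$ is an isomorphism of graded rings. Moreover, $\cA(G)=\sum_S\Ind_S\cA(L_S)$.
\end{theo}
\begin{proof}
Let $F\in\cR(G)$ be homogeneous. Suppose that $F_{S'}=0$ whenever $\rk S'>k$. By (\ref{compat}), we have $F_S\in(\Omega_S\otimes I_S)^{W_S}$ for every $S$ of rank $k$. Apply Corollary \ref{top} to one set $S$ in each $W$-orbit of rank $k$, and subtract from $F$ the images of the induced classes. The difference vanishes in all ranks $\geq k$. By descending induction on $k$,
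\begin{equation}\label{artin}
F=\varphi\Big(\sum_S\Ind_Sa_S\Big)
\end{equation}
for some classes $a_S$ of the same degree as $F$. So $\varphi$ is surjective.

Now take $F=1$ in (\ref{artin}), and put $f=\sum_S\Ind_Sa_S$. This is an invariant function on $G$ whose restriction $\varphi_\emptyset(f)$ to $T$ is $1$. The conjugates of $T$ are dense in $G_0$, so $f$ restricts to $1$ on $G_0$, and $f$ is invertible in $\cA^0(G)$. Let $b\in\cA(G)$ satisfy $\varphi(b)=0$. Proposition \ref{levi} (3) gives $b|_{L_S}=0$ for all $S$, and Proposition \ref{projection} gives
$$fb=\sum_S\Ind_S(a_S\cdot b|_{L_S})=0.$$
Hence $b=0$, and $\varphi$ is injective. The last assertion now follows from (\ref{artin}).
\end{proof}

The conditions (\ref{compat}) can be solved explicitly. Let $\Omega_S^+\subset\Omega_S$ be the span of the monomials which contain $u_i$ or $du_i$ for every $i$, and let
$$J_S:=\{f\in\C[X_S]\mid D_\beta f\in(e^\beta-1)\ \text{ for every isotropic }\beta\in\Delta_S\}.$$

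\begin{coro}\label{additive}
There is an isomorphism of graded vector spaces
$$H^\bullet(G,\cO(G))\simeq\bigoplus_S(\Omega_S^+\otimes J_S)^{W_S},$$
where $S$ runs over representatives of the $W$-orbits of isotropic sets.
\end{coro}
\begin{proof}
We have $\Omega_S=\bigoplus_{S'\subset S}\Omega^+_{S'}$. Let $F_S^+$ be the component of $F_S$ in $\Omega_S^+\otimes\C[X_S]$. The conditions (\ref{compat}) say that $F_S=\sum_{S'\subset S}F_{S'}^+|_{T_S}$. So the $F_{S'}^+$ may be chosen freely, subject to $W$-equivariance and to the condition that $F_{S'}^+|_{T_S}$ be $\fa_S$-invariant for all $S\supset S'$. The latter means that $D_\beta F^+_{S'}$ vanishes on $T_S$ for all $\beta\in S\setminus S'$. It suffices to require this for $S=S'\cup\{\pm\beta\}$, which gives $F^+_{S'}\in\Omega_{S'}^+\otimes J_{S'}$.
\end{proof}

For example, let $G=G_{m,n}$ be either $GL(m|n)$ or $SOSP(2m+1,2n)$. For each $k\leq\min(m,n)$ there is one orbit of isotropic sets of rank $k$, that of the set $S$ with $\alpha_i=\varepsilon_i-\delta_i$. The lattice $X_S$ and the roots $\Delta_S$ are those of $G_{m-k,n-k}$. The group $W_S$ is the product of the Weyl group of $G_{m-k,n-k}$, which acts trivially on $\fa_S$, and of a group $\Sigma_k$ which acts trivially on $X_S$. For $GL$, the group $\Sigma_k$ permutes the $u_i$; for $SOSP$, it also changes their signs. Let $c_i$ be the $i$-th elementary symmetric function of the $u_j$ in the first case, and of the $u_j^2$ in the second. By Solomon's theorem on invariant forms \cite{So},
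$$\Theta_k:=\Omega_S^{\Sigma_k}=\C[c_1,\dots,c_k]\otimes\Lambda(dc_1,\dots,dc_k).$$
For $k\geq1$, the subspace $(\Omega_S^+)^{\Sigma_k}$ is the kernel of the restriction $\Theta_k\to\Theta_{k-1}$. Therefore
$$\cA(G_{m,n})\simeq\cA^0(G_{m,n})\oplus\bigoplus_{k=1}^{\min(m,n)}(c_k,dc_k)\Theta_k\otimes\cA^0(G_{m-k,n-k}).$$
In particular, if $m,n\geq1$, the first non-zero higher cohomology group is a copy of $\cA^0(G_{m-1,n-1})$, in degree $1$ for $GL$ and in degree $3$ for $SOSP$.

\medskip

We now turn to the adjoint representation.

\begin{theo}\label{lie}
The graded ring $H^\bullet(G,\cO(\fg))=H^\bullet(\fg,\fg_0;S^\bullet(\fg^*))$ is isomorphic to the ring of $W$-equivariant families of polynomials
$$F_S\in\cO(\fa_S)\otimes\cO(\ft_S/\fa_S)$$
such that $F_S$ and $F_{S'}$ agree on $\fa_S\times\ft_{S'}$ whenever $S\subset S'$. Linear functions on $\fa_S$ have degree $2$, and $\cO(\ft_S/\fa_S)$ lies in degree $0$. In particular, the odd cohomology vanishes.
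\end{theo}
\begin{proof}
Here $\varphi_S$ is induced by restriction to the subspace $\ft_S\subset\fl$, on which $L_S$ acts trivially. It is a ring homomorphism with values in $\cO(\fa_S)\otimes\cO(\ft_S)$.

In the coordinates $F+t+E$ on $\fl$, formula (\ref{Q}) holds with $y_i=\alpha_i$. Choose $s_i\in\ft^*$ with $s_i(h_{\alpha_j})=\delta_{ij}$. The complex $C^\bullet(\cO(\fl))$ is the tensor product of $\cO(\ft_S/\fa_S)$ and of $k$ copies of the free $\C[y,s,u]$-module on $1,v,du,\zeta$. For $f\in\C[y,s,u]$, the differential of this module is given by
$$Q(f)=\partial_sf\,du,\qquad Q(fv)=yf\,du,\qquad Q(f\,du)=0,\qquad Q(f\zeta)=u(yf-v\,\partial_sf).$$
Its cohomology is $(\C+y\C[y,s])\oplus u\C[u]$. The maps $p_0$ and $p_1$ are now the projection onto the first summand, embedded in $\C[y,s]$, and the map onto $\C[u]$ which sets $y=0$. As before, this proves Proposition \ref{levi}, with image $\cO(\fa_S)\otimes\cO(\ft_S/\fa_S)$ in (1).

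Lemma \ref{contract}, the construction of $\tau$ and Proposition \ref{projection} carry over to $G\times^P\fp\to\fg$. In Section \ref{secmackey}, replace $e^\beta-1$ by $\beta$, and take for $\psi$ the restriction to $\ft_{S'}^\reg$; properties (i)--(iii) are then obvious. The proofs of Proposition \ref{mackey}, Corollary \ref{top} and Theorem \ref{main} apply without further change.
\end{proof}

The $G$-modules $U(\fg)$ and $\cO(\fg)$ are isomorphic, so Theorem \ref{lie} also determines the graded vector space $H^\bullet(\fg,\fg_0;U(\fg))$.

\section{Hochschild homology and the Fock space}

Let $H$ be $G$ or one of its parabolic or Levi subgroups. Let $\cD(H)$ be the dg derived category of complexes of $H$-modules with finite dimensional total cohomology. The following statement is a variant of a result of \cite{BFN}.

\begin{prop}\label{HH}
There are isomorphisms $HH_{-i}(\cD(H))\simeq\cA^i(H)$, compatible with products and natural in $H$. The class of a module in $HH_0$ is sent to its supercharacter.
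\end{prop}
\begin{proof}
Let $\mathcal C(H)$ be the ind-completion of $\cD(H)$. The K\"unneth formula, and the fact that simple $H\times H$-modules are external tensor products, give $\mathcal C(H)\otimes\mathcal C(H)\simeq\mathcal C(H\times H)$. The tensor product functor $\mu$ is the restriction to the diagonal; let $\mu^R$ be its right adjoint. The category $\mathcal C(H)$ is rigid, hence self-dual, with coevaluation $\mu^R(\C)$ and evaluation $\RHom_H(\C,\mu(\cdot))$, see \cite[Chapter 1, \S9]{GR}. Its Hochschild homology is the composition of the two, namely $\RHom_H(\C,\mu\mu^R(\C))$.

The union $\cO(H)$ of finite dimensional $H\times H$-modules satisfies $\RHom_{H\times H}(N,\cO(H))=\RHom_H(N,\C)$ for all $N\in\cD(H\times H)$. So $\mu^R(\C)=\cO(H)$, which gives the isomorphism. The construction is functorial in the symmetric monoidal category $\mathcal C(H)$. The product on $\mu^R(\C)$, and the maps induced by homomorphisms, are the product and the pull-back of functions. The class of a module $M$ is the composition of $\C\to M\otimes M^*$ with the matrix coefficient map, that is, its supercharacter.
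\end{proof}

From now on $G_{m,n}=SOSP(2m+1,2n)$, with $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. We put $\cA:=\bigoplus_{m,n}\cA(G_{m,n})$. We normalize the parity of modules by requiring that $-1\in Sp(2n)$ act as the parity operator. Let $\cK_{m,n}$ be the complexified Grothendieck group of such modules, and $\cK=\bigoplus\cK_{m,n}$. By \cite{SV}, supercharacters identify $\cK_{m,n}$ with the ring $(J_\emptyset)^W$. So $\cK=\cA^0$.

Let us recall the functors of \cite{GS}. Let $a\in\frac12+\Z$. Consider the parabolic subgroup $P\subset G_{m,n}$ with nilradical $\mathfrak r$ and Levi subgroup $Z\times G'$, where $Z\simeq\C^*$, and the character $\chi_a$ of $Z$, given by
$$\begin{array}{lll}
G'=G_{m-1,n},&\chi_a=(a-m+n+\frac12)\varepsilon_m&\text{if }a>0,\\[3pt]
G'=G_{m,n-1},&\chi_a=(-a-n+m+\frac12)\delta_n&\text{if }a<0.
\end{array}$$
The roots of $\mathfrak r$ are those in which $\varepsilon_m$, respectively $\delta_n$, has a positive coefficient. Geometric induction $\cD(G')\to\cD(G_{m,n})$ and geometric restriction $\cD(G_{m,n})\to\cD(G')$ are the functors
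$$M\mapsto R\Gamma\big(G_{m,n}/P,\mathcal L(\chi_a\boxtimes M)^*\big)^*,\qquad N\mapsto\operatorname{Hom}_Z\big(\chi_a,R\Gamma(\mathfrak r,N)\big),$$
where $\mathcal L$ denotes the associated vector bundle. By Proposition \ref{HH} they induce operators on $\cA$. We multiply these by $(-1)^m$ when $a<0$, and denote the results by $\gamma^a$ and $\eta_a$. The Clifford relations are
\begin{equation}\label{clifford}
\gamma^a\gamma^b+\gamma^b\gamma^a=0,\qquad\eta_a\eta_b+\eta_b\eta_a=0,\qquad\gamma^a\eta_b+\eta_b\gamma^a=\delta_{a,b}.
\end{equation}
The Fock space $\mathbf F$ is the module generated freely over the exterior algebra of the $\gamma^a$ by a vector killed by all the $\eta_b$. In any module, we call a vector killed by all the $\eta_b$ a {\it vacuum vector}.

The first assertion of the next lemma is Theorem 1 of \cite{GS}. We give a direct proof, because one of the relations compares two different expansions of a rational function.

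\begin{leme}\label{K}
The relations (\ref{clifford}) hold on $\cK$. Every element of $\cK$ is killed by all but finitely many $\eta_b$. The vacuum vectors of $\cK$ are the linear combinations of the classes $1_k$ of the trivial modules of the groups $G_{k,k}$.
\end{leme}
\begin{proof}
Put $x_i=e^{\varepsilon_i}$, $y_j=e^{\delta_j}$, $X_i=x_i+x_i^{-1}$ and $Y_j=y_j+y_j^{-1}$. To a virtual character $f$ of $G_{m,n}$ we attach the function
$$\tilde f=f\cdot\prod_i(x_i^{\frac12}-x_i^{-\frac12})\prod_j(y_j^{\frac12}-y_j^{-\frac12})\cdot\frac{\prod_{i>i'}(X_i-X_{i'})\prod_{j>j'}(Y_j-Y_{j'})}{\prod_{i,j}(X_i+Y_j)}.$$
Let $a>0$. The Euler characteristic formula \cite[Proposition 1]{GS1} says that $\gamma^a$ sends $\tilde f$ to
$$\sum_{i=1}^{m+1}(-1)^{m+1-i}(x_i^a-x_i^{-a})\,\tilde f(x_1,\dots,\hat x_i,\dots,x_{m+1};y_1,\dots,y_n).$$
The Chevalley--Eilenberg complex of $\mathfrak r$ shows that $\eta_a$ sends $\tilde f$ to the coefficient of $x_m^a$ in its expansion at $x_m=\infty$. The operators $\gamma^{-a}$ and $\eta_{-a}$ are given by the same formulas in the variables $y_j$, multiplied by $(-1)^m$. All the relations (\ref{clifford}) follow at once, except the one between $\eta_a$ and $\eta_{-b}$ for $a,b>0$.

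For that one, put $x=x_m$, $y=y_n$, and write $\tilde f=(xy)^{\frac12}g(x,y)/(x+y)$. The function $g$ has the same expansion in $x^{-1}$ and $y^{-1}$ in either order. The restriction of $f$ to $x=-y$ does not depend on $y$, by the condition defining $J_\emptyset$. The remaining factors of $g$ which involve $x$ or $y$ have product $\pm1$ there. So $g(-y,y)$ does not depend on $y$, and the two expansions of $\tilde f$ differ by
$$g(-y,y)\,(xy)^{\frac12}\sum_{p\in\Z}(-1)^px^{-p-1}y^p.$$
This series has total degree zero in $x,y$, so it contains no term $x^ay^b$. The relation follows.

Finally, let $f\neq0$. If $m>0$, the leading exponent of $\tilde f$ at $x_m=\infty$ is $\deg_{x_m}f+m-n-\frac12$, and $\deg_{x_m}f\geq0$. Hence $\eta_af=0$ for large $a$, and $\eta_af=0$ for all $a>0$ if and only if $\deg_{x_m}f\leq n-m$. If $n>0$, the same holds for the $\eta_{-a}$, with the condition $\deg_{y_n}f\leq m-n$. So $f$ is a vacuum vector if and only if $m=n$ and $f$ is constant.
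\end{proof}

Let $\Theta=\C[c_1,c_2,\dots]\otimes\Lambda(dc_1,dc_2,\dots)$. It maps onto each $\Theta_k$ by sending $c_i$ and $dc_i$ to zero for $i>k$. The images of an element $\omega\in\Theta$, tensored with $1$, form a family in $\cR(G_{m,n})$. By Theorem \ref{main}, this defines a class $\omega_{G_{m,n}}\in\cA(G_{m,n})$. In this way $\cA$ becomes a $\Theta$-module, and $\Theta\cdot1_k\simeq\Theta_k$.

\begin{theo}\label{fock}
The $\Theta$-module $\cA$ is generated by $\cK$. The operators $\gamma^a$ and $\eta_b$ are $\Theta$-linear and satisfy the Clifford relations (\ref{clifford}) on $\cA$. The space of vacuum vectors is $\bigoplus_k\Theta\cdot1_k$, and
$$\bigoplus_{m,n}HH_{-\bullet}(\cD(G_{m,n}))\simeq\mathbf F\otimes\bigoplus_{k\geq0}\Theta_k$$
as a graded Clifford module.
\end{theo}
\begin{proof}
For an isotropic set $S$ of rank $k$ we have $(\Omega_S\otimes I_S)^{W_S}=\Theta_k\otimes I_S^{W_S}$. By Corollary \ref{top}, every element of $I_S^{W_S}$ is the image under $\varphi_S$ of a class of degree zero whose components of rank $>k$ vanish. Since $\varphi$ is multiplicative, every element of $\Theta_k\otimes I_S^{W_S}$ is obtained in the same way from a class in $\Theta\cdot\cK$. The descending induction in the proof of Theorem \ref{main} now gives $\cA=\Theta\cdot\cK$.

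Let $G=G_{m,n}$, let $P$, $Z$ and $G'$ be as above, and let $\omega\in\Theta$. We claim that $\omega_G$ and $\omega_{G'}$ have the same image $\omega_P$ in $\cA(P)$, under the maps induced by $P\to G$ and $P\to G'$. By Lemma \ref{contract}, it is enough to compare them in $\cA(Z\times G')=\cO(Z)\otimes\cA(G')$. By Theorem \ref{main} for $G'$, the maps $\varphi_S$ attached to the isotropic sets of $G'$ are jointly injective on this ring. They take the same values on the two classes, which proves the claim.

Geometric induction is the composition of the pull-back $\cD(G')\to\cD(P)$, the tensor product with $\chi_a$, and a functor $\cD(P)\to\cD(G)$ which is $\cD(G)$-linear by the projection formula. On Hochschild homology, the first two steps are $\cA(G')$-linear and the last one is $\cA(G)$-linear. So multiplication by $\omega_{G'}$ is carried to multiplication by $\omega_P$, and then by $\omega_G$. Thus $\gamma^a$ is $\Theta$-linear. Geometric restriction is the composition of the restriction $\cD(G)\to\cD(P)$ with a $\cD(G')$-linear functor $\cD(P)\to\cD(G')$. So $\eta_a$ is $\Theta$-linear for the same reason.

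Since $\cA=\Theta\cdot\cK$, Lemma \ref{K} shows that (\ref{clifford}) holds on $\cA$, and that every element of $\cA$ is killed by almost all the $\eta_b$. Any Clifford module with this property is isomorphic to $\mathbf F\otimes V$, where $V$ is its space of vacuum vectors. Indeed, for a finite set $I$, the vectors killed by all $\eta_b$ with $b\notin I$ form a module over the matrix algebra generated by the $\gamma^a,\eta_a$ with $a\in I$. That module is $\Lambda(\gamma^a,\,a\in I)\otimes V$, and we take the union over $I$.

Applied to $\cK$, this gives $\cK=\bigoplus_k\mathbf F\otimes1_k$. So $\cA=\Theta\cdot\cK$ is generated, as a Clifford module, by the subspace $\bigoplus_k\Theta\cdot1_k$ of its space $V$ of vacuum vectors. As $\cA\simeq\mathbf F\otimes V$, this subspace is all of $V$.
\end{proof}

\end{document}
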